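# A short proof of Stieltjes' common root conjecture for Legendre polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Deng's theorem, conjectured by Stieltjes, that Legendre polynomials of distinct degrees have no common nonzero root. Deng's proof rests on Gaunt's linearization formula and an analysis of binary carries in the resulting coefficients. We replace both by a 2-adic bound on the derivatives of a single Legendre polynomial, combined with Taylor's formula and Leibniz's rule.

## 1. Introduction

The Legendre polynomials are
$$P_n(x)=\frac1{2^n n!}\,\frac{d^n}{dx^n}(x^2-1)^n .$$

**Theorem.** *Let $0\le m<n$. Then $P_m$ and $P_n$ have no common nonzero complex root. Their monic greatest common divisor in $\mathbb Q[x]$ is $x$ if $m$ and $n$ are both odd, and $1$ otherwise.*

**Previous results.** Stieltjes posed the problem in 1890 [8]. Wahab [9] determined the 2-adic Newton polygon of $P_n(2X+1)$. Kadets and Mangoubi [6] used 2-adic interpolation to show that a nonzero root of $P_l$ is a root of at most $2l$ Legendre polynomials.

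The theorem was proved by Deng [2] in September 2026. He observed that a common root is a triple root of a primitive $F$ of $P_mP_n$. This forces an edge of the 2-adic Newton polygon of $F$ to have length at least $3q$, where $q$ is a certain power of two. Most of his paper goes into proving that this length is at most $2q$. He expands $P_mP_n$ by Gaunt's formula, writes each coefficient of $F$ as a sum of products and quotients of binomial coefficients, and locates the summands of small valuation in four lemmas on floor functions and binary carries.

The theorem also follows from the irreducibility of $P_{2j}$ and $P_{2j+1}/x$. This stronger statement was proved by Deng [3] and extended to other Jacobi polynomials by Nguyen-Dang [7]. Those proofs are longer: they estimate a resultant at the real place and at all primes, and they treat small degrees separately. The simplest previous proof that I know is therefore [2].

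**What is new.** The contribution of this note is a simpler proof. From [2] I take the primitive $F$, its triple root, and the plan of playing $3q$ against $2q$. The proof of the bound $2q$ is new, and it computes no coefficient of $P_mP_n$ or of $F$. In terms of the 2-adic Gauss norm $\|\cdot\|$ determined by the common root, it consists of three observations.

1. No derivative of $P_n$ has larger norm than $P_n$, and likewise for $P_m$.
2. Consequently, a common root forces $\|F\|\ge\|P_mP_n\|$. All terms of $F$ smaller than $\|P_mP_n\|$ can therefore be ignored.
3. The remaining terms are located by a one-line identity: Taylor's formula if $m+n$ is even, and Leibniz's rule if $m+n$ is odd.

The proof needs no linearization formula and no factorization over $\mathbb Q_2$. The part of Wahab's theorem that it uses is proved in Section 2.

**Classical facts used.** We need the parity $P_n(-x)=(-1)^nP_n(x)$, the differential equation
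$$\bigl((x^2-1)P_n'\bigr)'=n(n+1)P_n, \tag{1}$$
and the expansion in the variable $t=x-1$,
$$P_n=\sum_{k=0}^n a_{n,k}\,\frac{t^k}{k!},\qquad a_{n,k}=1\cdot3\cdots(2k-1)\binom{n+k}{2k}\in\mathbb Z. \tag{2}$$
Formula (2) follows by differentiating $(x^2-1)^n=\sum_k\binom nk2^{n-k}t^{n+k}$ a total of $n$ times. In particular $P_n(1)=a_{n,0}=1$.

## 2. The dominant terms of $P_n$ and its derivatives

Throughout, $|\cdot|$ is a fixed extension of the 2-adic absolute value to the algebraic numbers, with $|2|=1/2$. Let $v_2$ be the 2-adic valuation and $s(k)$ the sum of the binary digits of $k$. Recall that $v_2(k!)=k-s(k)$.

Fix $r>0$, and write polynomials $f\in\mathbb Q[x]$ in the form $\sum c_kt^k$. The *size* of the term $c_kt^k$ is $|c_k|r^k$. The norm $\|f\|$ is the largest size of a term, and the terms of that size are *dominant*. For $f\ne0$, the *width* $w(f)$ is the difference between the highest and lowest degrees of dominant terms. (It is the length of an edge of the Newton polygon, but we do not need this.)

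For nonzero $f$ and $g$, Gauss's lemma states that
$$\|fg\|=\|f\|\,\|g\|,\qquad w(fg)=w(f)+w(g). \tag{3}$$
Indeed, no term of $fg$ is larger than $\|f\|\|g\|$. Let $i$ and $j$ be the lowest degrees of dominant terms of $f$ and $g$. Exactly one product of size $\|f\|\|g\|$ contributes to degree $i+j$, and none contributes to a lower degree. The same argument applies to the highest degrees.

If $|\alpha-1|=r$, the ultrametric inequality gives
$$|f(\alpha)|\le\|f\|,\qquad\text{with equality if } w(f)=0. \tag{4}$$

Apart from (b), the following lemma is contained in Wahab's theorem [9]. Working in the basis $t^k/k!$, as Coleman [1] and Hajir [5] do for other polynomials, gives (b) at no extra cost.

**Lemma.** *Let $\alpha$ be a root of $P_n$, and take $r=|\alpha-1|$. Then $r=2^{1/q-1}$ for some $q\in\{1,2,4,\dots\}$ such that $\lfloor n/q\rfloor$ is odd. Put $K_n=q\lfloor n/q\rfloor-q$.*

*(a) We have $w(P_n)=q$.*

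*(b) For every $i\ge0$, all terms of the derivative $P_n^{(i)}$ have size at most $\|P_n\|$. Equality is possible only in degrees $K_n$ and $K_n+q$.*

*(c) If $\alpha\neq0$, then $q\ge2$.*

*Proof.* Since $P_n(1)=1$, we have $r>0$. By (4), $P_n$ has at least two dominant terms. Write $r=2^{\sigma-1}$, so that
$$\|t^k/k!\|=2^{\varphi(k)},\qquad \varphi(k)=k\sigma-s(k). \tag{5}$$
If $\sigma\le0$, the constant term is the only dominant term of (2). Hence $\sigma>0$. Let $q$ be the least of $1,2,4,\dots$ with $q\sigma\ge1$, and put $N=\lfloor n/q\rfloor$. Let $S$ be the set of points at which $\varphi$ attains its maximum on $\{0,\dots,n\}$.

A summand $2^i$ in the binary expansion of $k$ contributes $2^i\sigma-1$ to $\varphi(k)$. If $2^i<q$, deleting it lowers $k$ and raises $\varphi(k)$. So $S$ consists of multiples of $q$. On these multiples,
$$\varphi(qj)=j(q\sigma-1)+v_2(j!).$$
The step from $j-1$ to $j$ adds $(q\sigma-1)+v_2(j)\ge0$, which vanishes exactly when $q\sigma=1$ and $j$ is odd. Therefore
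$$S=\{qN-q,\ qN\}\ \text{ if $q\sigma=1$ and $N$ is odd},\qquad S=\{qN\}\ \text{ otherwise}.$$

For $k\in S$ we have $2q\mid 2k$ and $n-k<2q$. Thus every factor of
$$\binom{n+k}{2k}=\prod_{i=1}^{n-k}\frac{2k+i}{i}$$
has absolute value $1$, and $a_{n,k}$ is odd. As all the $a_{n,k}$ are integers, $S$ is the set of degrees of the dominant terms of $P_n$, and $\|P_n\|=\max_{k\le n}\|t^k/k!\|$. There are at least two dominant terms, so $q\sigma=1$, $N$ is odd, and $S=\{K_n,K_n+q\}$. This proves the first assertion and (a).

Part (b) follows because $P_n^{(i)}=\sum_{k=0}^{n-i}a_{n,k+i}\,t^k/k!$ is an integer combination of the $t^k/k!$ with $k\le n$.

For (c), suppose $q=1$. Then $r=1$ and $n$ is odd, so $x$ divides $P_n$. Since $w(x)=w(1+t)=1$, (a) and (3) give $w(P_n/x)=0$. By (4), $P_n/x$ does not vanish at $\alpha$, so $\alpha=0$. ∎

## 3. Proof of the theorem

Suppose that $\alpha\ne0$ is a common root of $P_m$ and $P_n$, and take $r=|\alpha-1|$. The Lemma applies to both polynomials with the same $q\ge2$, because $r$ determines $q$. In particular $r<1$. Put
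$$U=P_mP_n,\qquad V=(x+1)(P_mP_n'-P_m'P_n),\qquad \Delta=(n-m)(m+n+1),\qquad F=\frac{tV}{\Delta}.$$
Since $\Delta=n(n+1)-m(m+1)$, equation (1) gives
$$F'=U.$$

### Step 1. We have $w(F)\ge3q$ and $\|F\|\ge\|U\|$.

Since $F(\alpha)=0$ and $F'=P_mP_n$, the polynomial $F$ vanishes to order at least three at $\alpha$. Let $g$ be the minimal polynomial of $\alpha$ over $\mathbb Q$. Then
$$P_m=gA,\qquad P_n=gB,\qquad F=g^3H$$
with nonzero $A,B,H\in\mathbb Q[x]$.

By (4), $w(g)>0$. Since $g$ has rational coefficients and $r=2^{1/q-1}$, the degrees of its dominant terms are congruent modulo $q$. Hence $w(g)\ge q$. By (3) and part (a) of the Lemma,
$$w(F)\ge3q,\qquad w(A)=w(B)=0 .$$
In particular $|A(\alpha)|=\|A\|$ and $|B(\alpha)|=\|B\|$. By (4) and part (b),
$$|g'(\alpha)|\,\|B\|=|P_n'(\alpha)|\le\|P_n'\|\le\|P_n\|=\|g\|\,\|B\|,$$
so $|g'(\alpha)|\le\|g\|$. Dividing $U=F'$ by $g^2$ gives $AB=3g'H+gH'$. Evaluating at $\alpha$, we get
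$$\|A\|\,\|B\|=|3g'(\alpha)H(\alpha)|\le\|g\|\,\|H\|.$$
Multiplying by $\|g\|^2$ yields $\|U\|\le\|F\|$.

### Step 2. The terms of $F$ of size at least $\|U\|$ have degrees in an interval of length $2q$.

Say that a polynomial is *confined* to an interval $J$ if all its terms have size at most $\|U\|$, with equality only in degrees belonging to $J$. A polynomial of norm less than $\|U\|$ is confined to every interval. The set of polynomials confined to $J$ is closed under addition and under multiplication by rationals $c$ with $|c|\le1$. It is also closed under multiplication by $t$, and hence by $x=1+t$, because $r<1$.

Take $J=[K_m+K_n,\ K_m+K_n+2q]$. Since $\|U\|=\|P_m\|\|P_n\|$, part (b) of the Lemma shows that every product $P_m^{(i)}P_n^{(j)}$ is confined to $J$. By the product rule,
$$U,\ V\text{ and all their derivatives are confined to }J. \tag{6}$$
We show that $F$ is confined to $J$ or to its translate $J+q$.

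*Suppose $m+n$ is even.* Then $F=(x^2-1)(P_mP_n'-P_m'P_n)/\Delta$ is an odd function of $x$. Taylor's formula $F(-x)=\sum_{j\ge0}(-2x)^jF^{(j)}(x)/j!$ therefore gives the finite sum
$$F=\sum_{j\ge1}\frac{(-2)^{j-1}}{j!}\,x^j\,U^{(j-1)} .$$
As $v_2(j!)\le j-1$, the rational coefficients have absolute value at most $1$. By (6), $F$ is confined to $J$.

*Suppose $m+n$ is odd.* Differentiate $t^{-1}F=V/\Delta$ a total of $q-1$ times by Leibniz's rule, and multiply by $t^q/(q-1)!$. Since $q$ is even, the result is
$$-F+\sum_{j=1}^{q-1}(-1)^{j-1}\,\frac{t^j}{j!}\,U^{(j-1)}=\frac q\Delta\cdot\frac{t^q}{q!}\,V^{(q-1)} . \tag{7}$$
By (5), $\|t^j/j!\|=2^{j/q-s(j)}$. This is less than $1$ for $0<j<q$, and equal to $1$ for $j=q$. So by (6), the sum over $j$ in (7) has norm less than $\|U\|$, and $(t^q/q!)\,V^{(q-1)}$ is confined to $J+q$.

Because $\lfloor m/q\rfloor$ and $\lfloor n/q\rfloor$ are odd, the residues of $m$ and $n$ modulo $2q$ lie in $[q,2q-1]$. Hence $2q\nmid m+n+1$. As $n-m$ is odd, $2q\nmid\Delta$, that is, $|q/\Delta|\le1$. Now (7) shows that $F$ is confined to $J+q$. This completes Step 2.

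### Conclusion

By Step 1, the dominant terms of $F$ have size at least $\|U\|$. Step 2 then gives $w(F)\le2q$, contradicting $w(F)\ge3q$. So $P_m$ and $P_n$ have no common nonzero root.

Finally, the monomials that occur in $(x^2-1)^n$ are exactly $1,x^2,\dots,x^{2n}$. Hence $P_n(0)\ne0$ when $n$ is even, and $0$ is a simple root of $P_n$ when $n$ is odd. This gives the stated greatest common divisor. ∎
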